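\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3.2cm,vmargin=3.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\cO{\mathcal{O}}
\newcommand\id{\mathrm{id}}
\newcommand\dist{\mathrm{dist}}

\title[Families of Fatou--Bieberbach domains]{An elementary construction of holomorphic families of Fatou--Bieberbach domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32H02, 32M17, 32Q56}
\keywords{Fatou--Bieberbach domain, polynomial convexity, shear, Oka manifold}

\begin{document}

\begin{abstract}
Forstneri\v c and Wold proved that the complement of a compact polynomially convex set in $\C^n$, $n>1$, contains holomorphic families of Fatou--Bieberbach domains with prescribed centres. We give a short proof which uses neither the Anders\'en--Lempert approximation theorem nor any theorem on push-out limits or attracting basins. The family is a limit of rescaled compositions of shears, and a single inequality yields its existence, its injectivity and the location of its image. The argument carries over to Stein manifolds with the density property.
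\end{abstract}

\maketitle

\section{Introduction}

When $n>1$, an injective holomorphic map $\C^n\to\C^n$ can fail to be onto; its image is then called a \emph{Fatou--Bieberbach domain}. The classical examples are attracting basins of automorphisms \cite{RR}. Such domains cover the complement of every compact polynomially convex set \cite[Proposition 9]{FRi}, and Forstneri\v c and Wold showed that they can be made to follow a holomorphically moving point. The purpose of this note is to give a simpler proof of their theorem.

\begin{theorem}[{Forstneri\v c and Wold \cite[Theorem 1.1]{FW}}]\label{th:main}
Suppose that $n>1$ and that $K\subset\C^n$ and $L\subset\C^N$ are compact and polynomially convex. Let $U\supset L$ be open and let $f:U\to\C^n$ be holomorphic, with $f(L)\cap K=\varnothing$. Then for some open set $V$ with $L\subset V\subset U$ there is a holomorphic map
\[
 F:V\times\C^n\longrightarrow\C^n\setminus K
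\]
such that $F(z,\cdot)$ is injective and $F(z,0)=f(z)$ for each $z\in V$.
\end{theorem}

The map $F$ is a dominating spray over $f$. By Kusakabe's criterion \cite[Theorem 2.2]{Ku1}, a manifold is Oka if such sprays exist over all holomorphic maps to it from neighbourhoods of compact convex sets. Thus, as pointed out in \cite{FW}, Theorem \ref{th:main} implies Kusakabe's theorem \cite{Ku2} that $\C^n\setminus K$ is an Oka manifold.

The proof in \cite{FW} is an induction. Each stage applies the parametric Anders\'en--Lempert theorem \cite{AL,FRo,Kut}, with interpolation, to push the current image of the obstacle farther out, and then restores the polynomial convexity needed for the next stage. The convergence theorem of the push-out method \cite{DE}, \cite[Section 4.4]{F} concludes the argument. A second route, indicated in \cite{FW} and \cite{Ku2}, combines the Anders\'en--Lempert theorem with a parametric form of Wold's theorem on nonautonomous basins \cite[Theorem 4]{W}. For convex $L$ one can also transport one fixed domain by automorphisms, as in \cite[Section 3]{FW} and in the recent work of Du, Guo, Wang and Xie \cite{DGWX1,DGWX2}. That method cannot treat all $L$; see Remark \ref{rem:fixed}.

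The first two routes contain one limit process inside another: many short flows are composed to approximate an isotopy, and infinitely many such approximations are composed to produce a domain. Our observation is that one limit suffices. We use automorphisms which are prescribed only \emph{to first order in time}. They dilate a fixed ball slightly and almost fix the obstacle. After rescaling, each of them is close to the identity on a large ball, so their errors just add up. This gives inequality \eqref{eq:key}, from which the theorem is read off. No isotopy has to be approximated, no centre has to be corrected, and no automorphism depends on the previous ones. Polynomial convexity is used once, to find one scalar function. The only results quoted in the proof, which occupies Section \ref{sec:proof}, are the theorems of Oka--Weil, Runge and Montel and the description of the maximal ideals of a uniform algebra.

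The ingredients have precedents. Keeping the ball and the obstacle fixed, and moving the obstacle by summable amounts, is Kusakabe's idea \cite[proof of Theorem 4.2]{Ku2}; see also \cite[Lemma 3.3]{FW}. Rescaled compositions are the classical way to parametrize a basin \cite{RR,W}, and infinite compositions of maps close to the identity on growing balls go back to \cite{DE}. Lemma \ref{lem:h} is a standard use of a B\'ezout identity (compare \cite[Lemma 2.2]{DGWX2}). Lemma \ref{lem:shears} rests on the algebraic observation of Anders\'en and Lempert \cite{A,AL}, as formulated in \cite{FRo}, that polynomial vector fields are sums of complete ones; we prove it by the identity \eqref{eq:average}.

In Section \ref{sec:density} the same argument gives the second theorem of \cite{FW}, on Stein manifolds with the density property, with convexity of $L$ relaxed to polynomial convexity and a necessary condition on $f$.

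\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

We may assume that $L\ne\varnothing$, and also that $K\neq\varnothing$ (otherwise replace $K$ by a point outside $f(L)$). In particular, the images of the maps $F(z,\cdot)$ will be proper subdomains of $\C^n$. Put $S_z=K-f(z)$ for $z\in U$. It suffices to find a holomorphic family of injective maps $\C^n\to\C^n\setminus S_z$ fixing the origin, and then to add $f(z)$. We write $\cO(U)[w]$ for the polynomials in $w\in\C^n$ whose coefficients are holomorphic functions of $z\in U$.

\begin{lemma}\label{lem:h}
There is $h\in\cO(U)[w]$ such that $h(z,0)=0$ for $z\in U$, and $|h(z,w)-1|<1/3$ for $z\in L$ and $w\in S_z$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the uniform closure on $L\times K$ of the polynomials in $(z,x)$. As $L\times K$ is polynomially convex, every maximal ideal of $\mathcal P$ consists of the functions vanishing at some point of $L\times K$ (see \cite[Chapter 1]{S}). The functions $x_i-f_i(z)$, $1\le i\le n$, belong to $\mathcal P$ by the Oka--Weil theorem, and they have no common zero on $L\times K$. Hence $\sum_i(x_i-f_i(z))g_i=1$ for some $g_i\in\mathcal P$. Take polynomials $p_i$ close to $g_i$ and set $h(z,w)=\sum_i w_i\,p_i(z,w+f(z))$.
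\end{proof}

\begin{lemma}\label{lem:shears}
Let $W\in\cO(U)[w]^n$ satisfy $W(z,0)=0$. There are automorphisms $A_{t,z}$ of $\C^n$ fixing $0$ which, together with their inverses, depend holomorphically on $(t,z)\in\C\times U$ and satisfy
\[
 A_{t,z}^{\pm1}(w)=w\pm tW(z,w)+O(t^2)\qquad(t\to0)
\]
uniformly on compact subsets of $U\times\C^n$.
\end{lemma}

\begin{proof}
The $d$-th powers of linear forms span the homogeneous polynomials of degree $d$. So $W$ is a finite $\cO(U)$-linear combination of vector fields $\ell(w)^dv$, where $d\ge1$, $\ell$ is a linear form, $v\in\C^n$, and $\ell(v)\in\{0,1\}$. If $\ell(v)=0$, this field has the flow $w+t\ell(w)^dv$. If $\ell(v)=1$, then since $n>1$ there are a vector $u$ and a linear form $\mu$ with $\ell(u)=\mu(v)=0$ and $\mu(u)=1$. The binomial formula gives
\begin{equation}\label{eq:average}
 \ell^d\,v=d\,\ell^{d-1}\mu\,u+\frac1{d+1}\sum_{\omega^{d+1}=1}(\ell+\omega\mu)^d\,(v-\omega^{-1}u).
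\end{equation}
Each field in the sum is of the preceding type, because $(\ell+\omega\mu)(v-\omega^{-1}u)=0$. The field $\ell^{d-1}\mu\,u$ has the flow $w+(e^{t\ell(w)^{d-1}}-1)\mu(w)u$.

Thus $W=\sum_{i=1}^s c_i(z)Y_i(w)$, where $c_i\in\cO(U)$ and each $Y_i$ has a flow $\phi^i_t$, $t\in\C$, of automorphisms fixing $0$. Set
\begin{equation}\label{eq:A}
 A_{t,z}=\phi^1_{tc_1(z)}\circ\dots\circ\phi^s_{tc_s(z)}.
\end{equation}
At $t=0$, the maps $A_{t,z}^{\pm1}$ equal the identity and have $t$-derivative $\pm W(z,\cdot)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Take $h$ from Lemma \ref{lem:h}. By compactness there are an open set $V$ with $L\subset V\Subset U$ and a closed ball $B\subset\C^n$ centred at $0$ such that, for all $z\in\overline V$,
\[
 |h(z,\cdot)|\le\tfrac13\ \text{ on }B,\qquad
 |h(z,\cdot)-1|\le\tfrac13\ \text{ on }S_z+B.
\]
In particular, $B$ and $S_z+B$ are disjoint. We scale the norm of $\C^n$ so that $B$ is the unit ball.

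\smallskip
\noindent\emph{Step 1: the automorphisms.}
Fix $k\ge1$. By Runge's theorem there is a polynomial $q$ in one variable which is as close as we like to $1$ on the disc $\{|\lambda|\le1/3\}$ and to $0$ on the disc $\{|\lambda-1|\le1/3\}$. Choose it so that, for all $z\in\overline V$, the field $W(z,w)=q(h(z,w))\,w$ is within $10^{-k}/2$ of $w$ on $B$ and within $10^{-k}/2$ of $0$ on $S_z+B$. Apply Lemma \ref{lem:shears} and take $t=1/\nu_k$, where $\nu_k$ is a large integer. With $\delta=10^{-k}t$, the automorphism $H=A_{t,z}$ then satisfies
\begin{equation}\label{eq:H}
 |H(w)-e^tw|\le\delta\ \text{ on }B,\qquad
 |H^{-1}(w)-w|\le\delta\ \text{ on }S_z+B
\end{equation}
for all $z\in\overline V$. From now on we mostly omit $z$ from the notation for maps.

List the triple $(H,t,\delta)$ obtained for $k=1$ exactly $\nu_1$ times, then the triple for $k=2$ exactly $\nu_2$ times, and so on. Call the resulting sequence $(H_j,t_j,\delta_j)_{j\ge1}$, and put $R_j=e^{t_1+\dots+t_j}$ and $R_0=1$. In the $k$-th block the $t_j$ add up to $1$, the $\delta_j$ add up to $10^{-k}$, and $R_j\le e^k$. Therefore
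\begin{equation}\label{eq:sum}
 R_j\nearrow\infty,\qquad \sum_{j\ge1}R_j\delta_j\le\sum_{k\ge1}(e/10)^k<\tfrac12 .
\end{equation}

\smallskip
\noindent\emph{Step 2: the limit.}
Consider the automorphisms
\[
 F_0=\id,\qquad F_j(\zeta)=H_1\circ\dots\circ H_j(\zeta/R_j).
\]
We have $F_j=F_{j-1}\circ\Phi_j$ with $\Phi_j(\zeta)=R_{j-1}H_j(\zeta/R_j)$. The first inequality in \eqref{eq:H} says that $\Phi_j$ moves each point of $R_jB$ by at most $R_{j-1}\delta_j$. Let $j>m\ge0$, and apply $\Phi_j,\Phi_{j-1},\dots,\Phi_{m+1}$ in turn to a point $\zeta$ with $|\zeta|\le R_m-\frac12$. By \eqref{eq:sum} the successive images stay within $\frac12$ of $\zeta$, and hence in the ball $R_mB$, where all these bounds apply. This proves
\begin{equation}\label{eq:key}
 |F_m^{-1}\circ F_j(\zeta)-\zeta|\le\tfrac12
 \qquad\text{for }|\zeta|\le R_m-\tfrac12,\quad j>m.
\end{equation}
So for $j>m$, the values of $F_j$ on $V\times(R_m-\frac12)B$ lie in the compact set $F_m(\overline V\times R_mB)$. By Montel's theorem a subsequence of $(F_j)$ converges locally uniformly to a holomorphic map $F:V\times\C^n\to\C^n$. It satisfies $F(z,0)=0$, and \eqref{eq:key} holds with $F$ in place of $F_j$ for every $m\ge0$.

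\smallskip
\noindent\emph{Step 3: injectivity and the image.}
Fix $z\in V$. By \eqref{eq:key} and Cauchy's estimate, the differential of $F_m^{-1}\circ F-\id$ has norm at most $\frac12$ on the ball $\{|\zeta|\le R_m-2\}$. Hence $F_m^{-1}\circ F$, and with it $F$, is injective on that ball. As $R_m\to\infty$, the map $F$ is injective on $\C^n$.

Let $w\in S_z$. Since $\sum_j\delta_j<1$, the second inequality in \eqref{eq:H} shows inductively that $H_m^{-1}\circ\dots\circ H_1^{-1}(w)$ lies within $\delta_1+\dots+\delta_m$ of $w$. This point therefore belongs to $S_z+B$ and not to $B$. In other words, $w\notin F_m(R_mB)$ for all $m$. By \eqref{eq:key}, every value of $F$ lies in some $F_m(R_mB)$. Thus $F$ omits $S_z$.
\end{proof}

\begin{remark}
The variants mentioned in \cite{FW} are also covered. For a compact polynomially convex obstacle in $L\times\C^n$ with variable fibres $K_z\not\ni f(z)$, use that set in place of $L\times K$ in Lemma \ref{lem:h}, and put $S_z=K_z-f(z)$ (empty for $z\notin L$). If $L$ is a holomorphically convex compact set in a Stein manifold, embed the manifold properly in some $\C^N$ and extend $f$ by a holomorphic neighbourhood retraction.
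\end{remark}

\begin{remark}\label{rem:fixed}
In general the domains in Theorem \ref{th:main} cannot be obtained by moving one Fatou--Bieberbach domain $\Omega$ with a marked point $p$. Let $L$ be the unit sphere of $\R^{2n}\subset\C^{2n}$, which is polynomially convex. Let $f(z)=(z_1+iz_2,\dots,z_{2n-1}+iz_{2n})$ and $K=\{0,b\}$ with $|b|>1$. Suppose that $\Psi_z$, $z\in L$, is a continuous family of automorphisms with $\Psi_z(p)=f(z)$ and $\Psi_z(\Omega)\cap K=\varnothing$. Moving $p$ far out along a path in the unbounded domain $\Omega$ deforms $f|_L$, within $\C^n\setminus K$, to a map with values outside a ball containing $K$. Such a map has the same degree about $0$ as about $b$, whereas the degrees of $f|_L$ are $\pm1$ and $0$.
\end{remark}

\section{Stein manifolds with the density property}\label{sec:density}

A Stein manifold $X$ has Varolin's \emph{density property} if the complete holomorphic vector fields generate a dense Lie subalgebra of all holomorphic vector fields on $X$. Their linear span is then already dense (see \cite[Section 1]{FK}). Indeed, the closure of the span is invariant under automorphisms, and hence under brackets with a complete field $Y$, because $[Y,Z]=\lim_{t\to0}(\phi_t^*Z-Z)/t$ for the flow $\phi_t$ of $Y$. This fact replaces \eqref{eq:average}.

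\begin{theorem}\label{th:density}
Suppose that $X$ is an $n$-dimensional Stein manifold with the density property, $K\subset X$ is compact and $\cO(X)$-convex, and $L\subset\C^N$ is compact and polynomially convex. Let $f:U\to X$ be holomorphic on an open set $U\supset L$, with $f(L)\cap K=\varnothing$. If $f^*TX$ is holomorphically trivial near $L$, then for some open set $V$ with $L\subset V\subset U$ there is a holomorphic map $F:V\times\C^n\to X\setminus K$ such that $F(z,\cdot)$ is injective and $F(z,0)=f(z)$ for each $z\in V$.
\end{theorem}

The condition on $f^*TX$ is necessary, since $\partial_\zeta F(z,0)$ is a trivialization. For convex $L$ it holds by the Oka--Grauert principle, and we recover \cite[Theorem 3.1]{FW}. The general facts on Stein manifolds used below can be found in \cite[Chapters 2 and 3]{F}.

\begin{proof}
Embed $X$ as a closed submanifold of some $\C^M$; then $K$ is polynomially convex in $\C^M$. Lemma \ref{lem:h} gives a function $g(z,x)=h(z,x-f(z))$ in $\cO(U)[x]$ which vanishes on the graph $\Gamma$ of $f|_L$ and satisfies $|g-1|<1/3$ on $L\times K$.

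Let $\rho$ be a holomorphic retraction of a neighbourhood of $X$ onto $X$, let $e_1,\dots,e_n$ be a holomorphic frame of $f^*TX$ near $L$, and put
\[
 \iota_z(w)=\rho\bigl(f(z)+w_1e_1(z)+\dots+w_ne_n(z)\bigr).
\]
By the inverse function theorem, $\iota(z,w)=(z,\iota_z(w))$ maps a neighbourhood of $L\times\{0\}$ biholomorphically onto a neighbourhood of $\Gamma$ in $U\times X$. Let $E$ be the image under $\iota$ of the radial field $\sum_iw_i\,\partial/\partial w_i$. The graph $\Gamma$ is polynomially convex by the Oka--Weil theorem. It therefore has a compact holomorphically convex neighbourhood $Q$ in $\C^N\times X$, contained in the domain of $E$, on which $|g|\le1/3$.

Let $B$ be the closed unit ball of $\C^n$. Choose a small neighbourhood $V\Subset U$ of $L$ and multiply the frame by a small constant, which does not change $E$, so that $\iota$ is biholomorphic near $\overline V\times B$ and maps this set into $Q$. After shrinking $V$ and scaling the norm of $\C^M$, we also have $|g-1|\le1/3$ on $\overline V\times K'$, where $K'=\{x\in X:\dist(x,K)\le1\}$. In particular, $\iota_z(B)\cap K'=\varnothing$ for $z\in\overline V$.

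By the Oka--Weil theorem for sections of vector bundles, we can approximate $E$ on $Q$ by a holomorphic field $E'$ on $\C^N\times X$ tangent to the fibres $\{z\}\times X$. Truncating its Taylor series, we take $E'$ polynomial in $z$. With a Runge polynomial $q$ as in Step 1, chosen after $E'$, the field $q(g)E'$ is as close as we like to $E$ on $Q$ and to $0$ on $\overline V\times K'$. It is a finite sum $\sum_ic_i(z)Y_i(x)$ with $c_i\in\cO(U)$. By the density property, after one more approximation all the $Y_i$ are complete. Define $H=A_{t,z}$ by \eqref{eq:A}. Given $k$, close enough approximations and a small enough $t=1/\nu_k$ yield
\[
 |\iota_z^{-1}\circ H\circ\iota_z(w)-e^tw|\le\delta\ \text{ on }B,\qquad
 |H^{-1}(x)-x|\le\delta\ \text{ on }K'
\]
for all $z\in\overline V$, where $\delta=10^{-k}t$.

Form the sequences $H_j$ and $R_j$ as in Step 1, and define near $R_jB$
\[
 F_j(\zeta)=H_1\circ\dots\circ H_j\circ\iota_z(\zeta/R_j),\qquad
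 \Phi_j(\zeta)=R_{j-1}\,\iota_z^{-1}\circ H_j\circ\iota_z(\zeta/R_j),
\]
with $F_0=\iota_z$. Each $F_j$ is injective, and $F_j(\zeta)=F_{j-1}(\Phi_j(\zeta))$ whenever $\zeta\in R_jB$ and $\Phi_j(\zeta)\in R_{j-1}B$. Steps 2 and 3 now apply, with $K$, $K'$ and $\iota_z(B)$ taking the roles of $S_z$, $S_z+B$ and $B$ in the target. They give a holomorphic map $F:V\times\C^n\to X\setminus K$ which is injective on each fibre and satisfies \eqref{eq:key}. Only the centre needs attention, since $H_j$ may move $f(z)$.

By \eqref{eq:key} with $m=0$, the map $\zeta\mapsto\zeta-\iota_z^{-1}(F(z,\zeta))$ sends $\frac12B$ into itself. By Brouwer's theorem it has a fixed point $a(z)$, and then $F(z,a(z))=f(z)$. The injective holomorphic map $(z,\zeta)\mapsto(z,F(z,\zeta))$ is biholomorphic onto an open subset of $V\times X$, so $a(z)$ is unique and holomorphic in $z$. The required map is $(z,\zeta)\mapsto F(z,\zeta+a(z))$.
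\end{proof}

\end{document}
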